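\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem*{Thmuncount}{Theorem}
\newtheorem*{maintheo}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\orb}{\mathrm{Orb}}
\newcommand{\aorb}{\overline{\mathrm{Orb}}}

\begin{document}

\title{Hypercyclic scalar sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Charpentier, Ernst and Menet describing the sets $\Gamma\subset\C$ for which $\Gamma$-supercyclic vectors and hypercyclic vectors are always the same. Moduli and arguments of the scalars are treated together, and an elementary maximum principle replaces the computation of winding numbers. The Le\'on-M\"uller Theorem is not used and is recovered as a special case.
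\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

\subsection{Introduction}

Let $T$ belong to the algebra $L(X)$ of bounded operators on a complex Banach space $X$. Given $x\in X$ and $\Gamma\subset\C$, we write
$$\orb(\Gamma x,T)=\{\gamma T^nx:\,\gamma\in\Gamma,\ n\geq0\}$$
and $\aorb(\Gamma x,T)$ for the closure of this set. When the closure is all of $X$, the vector $x$ and the operator $T$ are called \emph{$\Gamma$-supercyclic}. The choices $\Gamma=\{1\}$ and $\Gamma=\C$ give hypercyclicity and supercyclicity, for which a general reference is \cite{Bay}. We set $\C^*=\C\setminus\{0\}$ and denote the unit circle by $\T$.

Allowing more scalars does not always produce more vectors with dense orbit. The basic example dates from 2004 \cite{LM}.

\begin{Thmuncount}[\textbf{Le\'on-M\"uller Theorem}]
Every $\T$-supercyclic vector for an operator $T\in L(X)$ is hypercyclic for $T$.
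\end{Thmuncount}

To prove it, Le\'on and M\"uller attach to the vector a closed subgroup of $\T$. If this subgroup is proper, they obtain a circle-valued map which cannot exist for topological reasons. Shkarin \cite{Shk} and Matheron \cite{Mat} turned this into a general method based on compact groups and their characters; see also \cite[Chapter 3]{Bay}.

In 2015, Charpentier, Ernst and Menet \cite{CEM} found all the sets which can take the place of $\T$ (Theorem~A below). Their result was later applied to finite unions of orbits by Charpentier and Ernst \cite{CE}, and extended to F-spaces by Li, Ruan and Yang \cite{LRY}. Both papers refer to \cite{CEM} for the theorem in Banach spaces.

The difficult half of the proof in \cite{CEM} has three stages. Starting from a non-hypercyclic vector, the authors first find a minimal annulus of scalars, which is non-degenerate by the Le\'on-M\"uller Theorem. They then determine how orbit closures meet certain half-lines, in order to define a circle-valued map. Finally they compute the winding numbers of this map along loops which follow longer and longer pieces of the orbit. Topology is thus used twice, first for the arguments of the scalars and then for their moduli. This suggests the following question.

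\begin{question}
Can one direct argument remove any compact set of nonzero scalars from a dense orbit?
\end{question}

\subsection{Statement of the main result}

We give such an argument. The terminology and the statement are those of \cite{CEM}.

\begin{definition}
We call $\Gamma\subset\C$ a \textbf{hypercyclic scalar set} if, for each operator on each infinite-dimensional complex Banach space, the $\Gamma$-supercyclic vectors are exactly the hypercyclic vectors.
\end{definition}

\begin{maintheo}[Charpentier-Ernst-Menet]
For a non-empty set $\Gamma\subset\C$, the following are equivalent:
\begin{enumerate}
\item $\Gamma$ is a hypercyclic scalar set;
\item $\Gamma\setminus\{0\}$ is non-empty, bounded and bounded away from $0$.
\end{enumerate}
\end{maintheo}

Our proof of sufficiency quotes no result from linear dynamics. Besides the Hahn-Banach Theorem, it uses two textbook facts. A \emph{character} of $\C^*$ is a continuous homomorphism from $\C^*$ to $\T$.
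\begin{itemize}
\item[(F1)] If $H$ is a proper closed subgroup of $\C^*$, then some non-trivial character of $\C^*$ equals $1$ on $H$ \cite[Section 2.1]{Rud}.
\item[(F2)] If a continuous map from a topological space to $\T$ is homotopic to a constant, then it has the form $e^{iu}$ with $u$ real-valued and continuous \cite[Proposition 1.30]{Hat}.
\end{itemize}

The idea is the following. If a compact set has a dense orbit, then a continuous real function which is monotone under $T$ has a global extremum. From a character we construct such a function $u$, with the further property that multiplying the variable by a scalar adds a constant to $u$. The extremum forces this constant to vanish, and the character is then trivial.

\begin{remark}
Several ingredients are borrowed. The use of the vectors $p(T)x$ goes back to Herrero \cite{Her} and Bourdon \cite{Bou}, and Lemma~\ref{poly}, which we reprove, is \cite[Lemmas 3.5 and 3.6]{CEM}. The passage from a subgroup of scalars to a circle-valued map $\Lambda$, and the use of segments to deform it, follow \cite{LM,Shk,Mat,CEM}. The first half of Lemma~\ref{group} is an instance of a known property of cocompact subsemigroups; compare \cite{AV}.

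The simplification comes from two changes. Working in $\C^*$ from the start, we replace the Le\'on-M\"uller Theorem, the minimal annulus and the study of half-lines (statements 3.7 to 3.11 of \cite{CEM}) by Lemma~\ref{group}. Applying the maximum principle to a global argument of $\Lambda$, we need no return times, loops or winding numbers.
\end{remark}

We prove necessity in Section 2 and sufficiency in Section 3.

\section{Theorem A - Necessity part}

Hypercyclic operators exist, for instance twice the backward shift on $\ell^2$ \cite{Rol}, so $\{0\}$ is not a hypercyclic scalar set. The two other obstructions come from a single operator and its inverse. Define $S$ on the canonical basis of $\ell^2(\Z)$ by
$$Se_j=e_{j+1}\quad(j<0),\qquad Se_j=\tfrac12e_{j+1}\quad(j\geq0).$$
It is invertible, and $S^{-1}$ is the shift used in \cite[Proposition 2.2]{CEM}.

\begin{proposition}\label{nec}
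Neither $S$ nor $S^{-1}$ is hypercyclic. If $\Delta\subset\C^*$ is unbounded, then $S$ is $\Delta$-supercyclic and $S^{-1}$ is $\Delta^{-1}$-supercyclic, where $\Delta^{-1}=\{1/\gamma:\,\gamma\in\Delta\}$.
\end{proposition}

\begin{proof}
The first assertion holds because $\|S^ny\|\leq\|y\|\leq\|S^{-n}y\|$ for all $y$ and all $n\geq0$. For the second we use Birkhoff's transitivity argument. Let $U,V$ be non-empty open sets and let $a\in U$, $b\in V$ be finitely supported. Then $(S^{-n}b)_{n\geq0}$ is bounded and $S^na\to0$. Choose $\gamma\in\Delta$ so large that $a+\gamma^{-1}S^{-n}b\in U$ for all $n\geq0$, and then $n$ so large that $\gamma S^na+b\in V$. This gives $\gamma S^n(U)\cap V\neq\emptyset$.

Hence, for each non-empty set $W$ in a countable base of the topology, the open sets
$$\bigcup_{\gamma\in\Delta,\,n\geq0}(\gamma S^n)^{-1}(W)\qquad\text{and}\qquad\bigcup_{\gamma\in\Delta,\,n\geq0}\gamma S^n(W)$$
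are dense. By the Baire Category Theorem, some vector lies in all of them. It is $\Delta$-supercyclic for $S$ and $\Delta^{-1}$-supercyclic for $S^{-1}$.
\end{proof}

Necessity follows by taking $\Delta=\Gamma\setminus\{0\}$ if $\Gamma$ is unbounded, and $\Delta=(\Gamma\setminus\{0\})^{-1}$ if $\Gamma\setminus\{0\}$ accumulates at $0$.

\section{Theorem A - Sufficiency part}

Let $X$ be an infinite-dimensional complex Banach space and let $\Gamma$ satisfy condition (2). As $\Gamma$ has a nonzero element, hypercyclic vectors are $\Gamma$-supercyclic. Conversely, since $0$ is not isolated in $X$, a $\Gamma$-supercyclic vector is $K$-supercyclic, where $K\subset\C^*$ is the compact closure of $\Gamma\setminus\{0\}$. So it is enough to establish the next statement.

\begin{theorem}\label{suff}
Let $T\in L(X)$ and let $K\subset\C^*$ be compact. Every $K$-supercyclic vector $x$ for $T$ is hypercyclic for $T$.
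\end{theorem}

We fix such $T$, $K$ and $x$, and put
$$F=\aorb(x,T),\qquad Y=\{p(T)x:\,p\in\C[z],\ p\neq0\},\qquad H=\{\lambda\in\C^*:\,\lambda x\in F\}.$$
For $\lambda\in\C^*$ the set $\lambda F$ is closed and $T$-invariant, so
\begin{equation}\label{inv}
y\in\lambda F\quad\Longrightarrow\quad\aorb(y,T)\subset\lambda F.
\end{equation}
In particular $\lambda\in H$ if and only if $\lambda F\subset F$. Next, the product $LA$ of a compact set $L\subset\C^*$ and a closed set $A\subset X$ is closed. Therefore
\begin{equation}\label{cover}
X=K\,\aorb(y,T)\quad\text{for every $K$-supercyclic vector $y$.}
\end{equation}
Thus $X=KF$, and our goal is to show that $H=\C^*$. We start with the maximum principle.

\begin{lemma}\label{max}
Let $Z\subset X$ be a $T$-invariant set containing $Kx$ and let $u:Z\to\R$ be continuous. If $u\circ T\leq u$ (resp.\ $u\circ T\geq u$), then $u$ attains a global maximum (resp.\ minimum) at a point of $Kx$.
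\end{lemma}

\begin{proof}
In the first case the inequality $u\leq\max_{Kx}u$ holds on $\orb(Kx,T)$, which is dense in $Z$. In the second case, consider $-u$.
\end{proof}

Its first application provides many $K$-supercyclic vectors.

\begin{lemma}\label{poly}
Every element of $Y$ is $K$-supercyclic for $T$.
\end{lemma}

\begin{proof}
Suppose that the range of $T-\alpha I$ is not dense for some $\alpha\in\C$. Then $f\circ T=\alpha f$ for some nonzero $f\in X^*$, and Lemma~\ref{max} applies to $|f|$ on $X$. As $|f|$ has no maximum, it attains its minimum $0$ on $Kx$. So $f(x)=0$ and $f$ vanishes on the dense set $\orb(Kx,T)$, a contradiction. By factorization, $p(T)$ has dense range for every $p\neq0$. Hence $\orb(Kp(T)x,T)=p(T)(\orb(Kx,T))$ is dense.
\end{proof}

The last lemma shows that each $y\in Y$ determines a scalar modulo $H$.

\begin{lemma}\label{group}
The set $H$ is a closed subgroup of $\C^*$. If $\lambda,\mu\in\C^*$ and some $y\in Y$ belongs to $\lambda F\cap\mu F$, then $\lambda/\mu\in H$.
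\end{lemma}

\begin{proof}
By its two descriptions, $H$ is closed in $\C^*$, contains $1$ and is stable under products. Let $h\in H$; then $hH$ is also closed and stable under products. Since $X=KF$, we can choose inductively $\kappa_0,\kappa_1,\ldots$ in $K$ with $h^{-1}\kappa_nx\in\kappa_{n+1}F$, that is, $\kappa_n/\kappa_{n+1}\in hH$. Then $\kappa_n/\kappa_m\in hH$ whenever $n<m$. Letting $n$ and $m$ run along a convergent subsequence, we get $1\in hH$. So $h^{-1}\in H$.

For the second assertion, Lemma~\ref{poly} and \eqref{cover} give $\kappa\in K$ with $x\in\kappa\,\aorb(y,T)$. By \eqref{inv}, $x\in\kappa\lambda F\cap\kappa\mu F$. Thus $(\kappa\mu)^{-1}$ and $(\kappa\lambda)^{-1}$ belong to $H$, and so does their quotient $\lambda/\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{suff}]
Let $\chi$ be a character of $\C^*$ equal to $1$ on $H$. By Lemma~\ref{group} and the equality $X=KF$, we can define $\Lambda:Y\to\T$ by
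$$\Lambda(y)=\chi(\lambda)\quad\text{whenever }y\in\lambda F,\ \lambda\in\C^*.$$
This map is continuous, because the preimage of a closed set $C\subset\T$ is $Y\cap LF$ with $L=K\cap\chi^{-1}(C)$ compact. By its definition,
\begin{equation}\label{equiv}
\Lambda(Ty)=\Lambda(y)\quad\text{and}\quad\Lambda(\lambda y)=\chi(\lambda)\Lambda(y)\qquad(y\in Y,\ \lambda\in\C^*).
\end{equation}

If $p\neq0$ and $t\in[0,1]$, the polynomial $1-t+tzp(z)$ is nonzero. Hence
$$(t,y)\longmapsto\Lambda\bigl((1-t)x+tTy\bigr)$$
is defined on $[0,1]\times Y$, and it is a homotopy from a constant to $\Lambda\circ T=\Lambda$. By (F2), $\Lambda=e^{iu}$ for some continuous $u:Y\to\R$.

By Lemma~\ref{poly} we have $0\notin Y$, so $Y$ is a complex vector space with its origin removed and is therefore connected. Fix $\lambda\in\C^*$. By \eqref{equiv}, each of the continuous functions $u(Ty)-u(y)$ and $u(\lambda y)-u(y)$ takes its values in one coset of $2\pi\Z$. So there are real constants $c$ and $d$, with $e^{id}=\chi(\lambda)$, such that
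$$u(Ty)=u(y)+c\quad\text{and}\quad u(\lambda y)=u(y)+d\qquad(y\in Y).$$
Whatever the sign of $c$, Lemma~\ref{max} shows that $u$ has a global extremum at some $y_0\in Y$. Since $u(\lambda^{\pm1}y_0)=u(y_0)\pm d$, we must have $d=0$, whence $\chi(\lambda)=1$.

Thus every character equal to $1$ on $H$ is trivial. By (F1), $H=\C^*$, and finally $X=KF\subset F$.
\end{proof}

This completes the proof of Theorem~A.

\begin{remark}
The same proof gives Theorem~\ref{suff} for continuous operators on any nonzero complex Hausdorff topological vector space, and in particular on the F-spaces considered in \cite{LRY}. Only the existence of $f$ in Lemma~\ref{poly} has to be justified differently, and one can argue as Wengenroth does in \cite{Wen}. Let $M$ be the closure of the range of $T-\alpha I$. The subspace $M+\C x$ is closed and contains $\orb(Kx,T)$, so it equals $X$. If $M\neq X$, then $M$ is a closed hyperplane, hence the kernel of a nonzero continuous functional $f$, and $f\circ T=\alpha f$.
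\end{remark}

\end{document}
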